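\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{quest*}{Question}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\hh}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Pic}{Pic}
\title{Connectedness of the Hilbert Scheme of Smooth Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Severi asserted that the smooth nondegenerate curves of degree $d$ and genus $g$ in $\pp^r$ form one irreducible family when $d \geq g + r$. This is known to be false for $r \geq 6$, which leaves the problem of whether these curves form one connected family.

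We prove that they do. In fact the Hilbert scheme of such curves is connected whenever $r \geq 3$ and $d \geq g + r - 2$, and this bound is optimal for every $r \geq 21$.

By degenerating to reducible curves with many tails, we also prove connectedness for $d \geq (1 - \epsilon_r) g + r$, with an explicit $\epsilon_r > 0$.
\end{abstract}

\section{Introduction}

The first invariants of a smooth curve in projective space are its degree and genus, and the classification of such curves begins with the extent to which these two numbers determine a curve up to deformation. Hartshorne's theorem \cite{har} joins any two curves with the same invariants by a chain of flat families, but the chain passes through nonreduced schemes. If all members are required to be smooth, no chain need exist: in degree $9$ and genus $10$ in $\pp^3$, the intersections of two cubics cannot be joined to the curves of type $(3,6)$ on a quadric (see the survey \cite{har-survey}). We study the following problem.

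\begin{quest*}
For which $(d, g, r)$ can any two smooth nondegenerate curves of degree $d$ and genus $g$ in $\pp^r$ be joined by a chain of families of such curves?
\end{quest*}

For $r \geq 3$, let $\hh_{d,g,r}$ be the open subscheme of the Hilbert scheme that parametrizes smooth, irreducible, nondegenerate curves of degree $d$ and genus $g$ in $\pp^r$. The question is when $\hh_{d,g,r}$ is connected.

\begin{defi}
The \emph{index of speciality} is $\alpha = g - d + r$. By Riemann--Roch, every $[C] \in \hh_{d,g,r}$ satisfies $h^1(\oo_C(1)) \geq \max(\alpha, 0)$. We write $\hh^\circ_{d,g,r}$ for the open subset where equality holds; for $\alpha \geq 0$ it consists of the linearly normal curves. When $\hh^\circ_{d,g,r}$ is irreducible, we call its closure in $\hh_{d,g,r}$ the \emph{principal component}.
\end{defi}

Severi \cite{severi} claimed that $\hh_{d,g,r}$ is irreducible for $d \geq g + r$, and more generally when the Brill--Noether number
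\[\rho = g - (r + 1)\alpha\]
is nonnegative. The first claim is true for $r = 3$ and $r = 4$, by work of Ein \cite{ein3, ein4}, which has since been extended to slightly smaller degrees \cite{iliev, kk, kkl}. It is also true when $d$ is about $2g$ or larger; for example, Keem \cite{keem} proves it for $d \geq 2g - 7$. However, Harris found counterexamples for $r \geq 6$ (see \cite{ein4}), and many extra components are now known, built from covers of $\pp^1$ \cite{keem} and of irrational curves \cite{cik}. A typical example is $\hh_{2g-8,\,g,\,g-8}$ for $g \geq 17$, whose second component consists of projections of trigonal curves.

These examples do not say whether the extra components meet the principal one. To our knowledge, the ranges in which $\hh_{d,g,r}$ was known to be connected are just those in which it was known to be irreducible. We propose that Severi's claims are correct as statements about connectedness:

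\begin{conj} \label{conj}
If $\rho \geq 0$, then $\hh_{d,g,r}$ is connected.
\end{conj}

Our main theorem settles this throughout the range $d \geq g + r$ of Severi's first claim. It also covers two further degrees, with no hypothesis on $\rho$.

\begin{thm} \label{main}
If $d \geq g + r - 2$, then $\hh_{d,g,r}$ is connected. More precisely, if it is nonempty, then it has a principal component, and every irreducible component meets the principal component.
\end{thm}

For $\alpha \geq 3$, we obtain the same conclusion when the inequality $g \geq (r+1)\alpha$ of Conjecture~\ref{conj} is strengthened by a factor that depends only on the smaller of $r + 1$ and $\alpha$.

\begin{thm} \label{linear}
Suppose $\alpha \geq 3$, and put $j = 1 + \min(r + 1, \alpha)$. If
\[g \geq 95\, j^6\, (r + 1)\alpha,\]
then the conclusions of Theorem~\ref{main} hold.
\end{thm}

In a fixed projective space, the two theorems together reach degrees that are a definite fraction below the genus:

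\begin{cor}
Let $\epsilon_r = 1/(95(r+2)^7)$. If $d \geq (1 - \epsilon_r) g + r$, then $\hh_{d,g,r}$ is connected.
\end{cor}

The proofs have two parts: reaching $\hh^\circ_{d,g,r}$ from an arbitrary curve, and showing that $\hh^\circ_{d,g,r}$ is irreducible. For $\alpha < 0$ the second part is classical, since nonspecial very ample line bundles form an irreducible family. For small $\alpha \geq 0$ it is due to Ballico, Fontanari, and Keem, whose result is the closest precedent for ours.

\begin{thm}[\cite{bfk}] \label{bfk}
If $0 \leq \alpha \leq 2$, or if $\alpha = 3$ and $g \geq 2r + 3$, then $\hh^\circ_{d,g,r}$ is empty or irreducible.
\end{thm}

The obstacle in the first part is that a general curve of an extra component admits no deformation that lowers $h^1(\oo_C(1))$. The line bundle $\oo_C(1)$ does admit such deformations, but the sections that survive may fail to embed $C$. We therefore deform a projection of $C$ to $\pp^3$, where a dimension count can force $h^1$ to drop. The surviving sections then include four that embed $C$. This gives a path with two segments: we first specialize the embedding, keeping $C$ and $\oo_C(1)$ fixed, and then deform into $\hh^\circ_{d,g,r}$.

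The dimension count needs lower bounds for the codimension of families of special line bundles. When $h^1$ is large compared to $(r+1)\alpha$, a bound of Iliev \cite{iliev} suffices, and for $\alpha \leq 2$ it covers all cases. For Theorem~\ref{linear} we must also control families of small codimension. We show that such a family degenerates to a reducible curve with many prescribed tails, and that failure of the Petri condition would put too many ramification points on those tails.

When $\alpha = 3$, a direct study of the residual series gives a much better constant than Theorem~\ref{linear}.

\begin{thm} \label{three}
If $d = g + r - 3$ and $2g \geq 5r + 2$, then the conclusions of Theorem~\ref{main} hold.
\end{thm}

Thus Conjecture~\ref{conj} holds for $d \geq g + r - 3$, and in particular for all $g \leq 4r + 3$. We do not prove it in full. Our last result shows that for each $\alpha \geq 3$ some hypothesis on the genus is needed.

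\begin{thm} \label{sharp}
Let $\alpha \geq 3$, and suppose $g = r + 2\alpha + 2 > \binom{3\alpha - 1}{2}$. Then $\hh_{g + r - \alpha,\, g,\, r}$ is disconnected.

In particular, $\hh_{2r+5,\, r+8,\, r}$ is disconnected for every $r \geq 21$, and for these $r$ the bound in Theorem~\ref{main} is optimal.
\end{thm}

\paragraph{Note 1:} The ground field is $\mathbb{C}$, and the empty scheme counts as connected.

\paragraph{Note 2:} If $g \leq 1$, every very ample line bundle is nonspecial, so $\hh_{d,g,r}$ is empty or irreducible. From now on we assume $g \geq 2$.

\section{Deforming Very Ample Line Bundles \label{sec:deform}}

In this section we reduce the problem to a codimension estimate, and prove Theorem~\ref{main}.

Let $\PP \to M_g$ be the universal Picard variety of degree $d$ over the moduli stack of smooth curves. It is smooth of dimension $4g - 3$. Let $Z_b \subset \PP$ be the locally closed locus of pairs $(C, L)$ with $L$ very ample and $h^1(L) = b$. Codimensions of such loci are taken in $\PP$, and the empty set has infinite codimension. Put
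\[a = \max(\alpha, 0) \quad \text{and} \quad h = d + 1 - g + a.\]
Then $h \geq r + 1 \geq 4$, with $h = r + 1$ if $\alpha \geq 0$, and $h^0(L) = h + c$ on $Z_{a+c}$.

\begin{lm} \label{descent}
Suppose that for every $c \geq 1$,
\begin{equation} \label{star}
\codim Z_{a + c} > ah + 4c.
\end{equation}
Then every irreducible component of $\hh_{d,g,r}$ meets the closure of $\hh^\circ_{d,g,r}$.
\end{lm}
\begin{proof}
Let $\hh_1$ be a component, and choose $[C] \in \hh_1$ lying on no other component. Write $L = \oo_C(1)$. A general projection to $\pp^3$ gives a very ample subspace $U \subseteq H^0(L)$ of dimension $4$.

Take an affine \'etale neighborhood $S$ of $(C, L)$ in $\PP$ that carries a universal curve and a universal line bundle. On $S$ there is a map of vector bundles $\phi \colon E \to F$ whose kernel and cokernel compute $H^0$ and $H^1$ of this line bundle after any base change. If $F$ has rank $f$, then $E$ has rank $f + h - a$.

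Let $X \subset \operatorname{Gr}(4, E)$ be the locus of triples $(C', L', U')$ such that $U' \subseteq H^0(L')$ is very ample and $h^1(L') \geq a$. It contains $(C, L, U)$. The condition $\phi(U') = 0$ is given locally by $4f$ equations. Where it holds, the condition $h^1(L') \geq a$ says that $E / U' \to F$ has rank at most $f - a$. This is a determinantal condition, of codimension at most $a(h - 4)$. Very ampleness is open, so every component of $X$ has dimension at least
\begin{equation} \label{lower}
4g - 3 + 4(f + h - a - 4) - 4f - a(h - 4) = 4g - 3 - ah + 4(h - 4).
\end{equation}
The part of $X$ over $Z_{a + c}$ has dimension at most $\dim Z_{a+c} + 4(h + c - 4)$. For $c \geq 1$, this is less than \eqref{lower} by \eqref{star}. Hence the part over $Z_a$ is dense in $X$.

Choose a smooth pointed curve $(T, 0)$ and a map $T \to X$ that sends $0$ to $(C, L, U)$ and all other points to triples with $h^1 = a$. As $T$ is a smooth curve, the kernel of $E_T \to F_T$ is a subbundle of $E_T$. It has rank $h$, and contains the tautological subbundle of rank $4$. After shrinking $T$, choose a basis of the kernel whose first four members span the tautological subbundle. The first $r + 1$ members are independent on every fiber, and the first four already embed the fiber. We obtain a map $T \to \hh_{d,g,r}$ that sends $T \smallsetminus \{0\}$ into $\hh^\circ_{d,g,r}$.

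The image of $0$ is an embedding of $C$ by $r + 1$ independent sections of $L$. All such embeddings are parametrized by an open subset of $H^0(L)^{r+1}$. The image of this open subset in $\hh_{d,g,r}$ is irreducible and contains $[C]$, so it lies in $\hh_1$. Therefore the image of $0$ lies in both $\hh_1$ and the closure of $\hh^\circ_{d,g,r}$.
\end{proof}

\begin{lm} \label{large-c}
Inequality \eqref{star} holds if $c \geq 1$ and $c > (a - 2)(h - 3)$.
\end{lm}
\begin{proof}
Put $b = a + c$. If $b = 1$, then $a = 0$ and $c = 1$. On $Z_1$ the bundle $K_C \otimes L^{-1}$ is effective of degree $2g - 2 - d$, so $\codim Z_1 \geq d - g + 2 = h + 1 > 4$.

For $b \geq 2$ we use Proposition~2.1 of \cite{iliev} (also recalled in Section~1 of \cite{keem2}). Let $s \geq 3$ and $d \leq g + s - 2$, and consider a component of the locus $\{h^0 \geq s + 1\} \subset \PP$ whose general member is a very ample bundle on a nonhyperelliptic curve. The proposition bounds its dimension by $3d + g + 1 - 5s$.

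Take $s = h + c - 1$, so that $d = g + s - b$. The locus $Z_b$ is open in $\{h^0 \geq s + 1\}$, and hyperelliptic curves have no special very ample bundles. Therefore
\[\codim Z_b \geq 3b + 2s - 4 = (ah + 4c) + c - (a - 2)(h - 3). \qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}.]
Here $a \leq 2$ and $h \geq 4$, so Lemma~\ref{large-c} gives \eqref{star} for all $c \geq 1$. By Lemma~\ref{descent}, every component meets the closure of $\hh^\circ_{d,g,r}$. This closure is irreducible, by Theorem~\ref{bfk} if $\alpha \geq 0$, and by the remark preceding that theorem if $\alpha < 0$.
\end{proof}

\section{Curves with Many Tails and the Petri Map \label{sec:tails}}

The \emph{Petri map} of $(C, L)$ is the multiplication map
\[\mu \colon H^0(L) \otimes H^0(K_C \otimes L^{-1}) \to H^0(K_C).\]
By Gieseker's theorem \cite{gie}, it is injective for every $L$ on a general curve. In this section we show that a family on which $\mu$ kills a tensor of small rank has large codimension.

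The argument has two antecedents. Counting ramification points on tails is the method of Eisenbud and Harris \cite{lls}. The topology of $\bar{M}_g$ was used to bound the codimension of Brill--Noether loci by Eisenbud and Harris \cite{eh} and by Edidin \cite{edidin}. Our topological input is Theorem~2.10 of Arbarello and Cornalba \cite{ac}, in the following form:
\begin{quote}
If $k \leq 2\gamma - 4 + n$, then a nonzero class in $H^k(\bar{M}_{\gamma, n}, \mathbb{Q})$ has nonzero pullback under the gluing map of some stable graph with one edge.
\end{quote}

A \emph{tail} of a nodal curve is a smooth component $Y$ that meets the rest of the curve at exactly one point $p$. We regard it as the pointed curve $(Y, p)$.

\begin{lm} \label{tails}
Let $(Y, p)$ be a smooth pointed curve of genus $N \geq 1$, and let $m \geq 1$. Every irreducible closed subvariety $X \subseteq \bar{M}_g$ of codimension at most $m$ contains a curve with at least $g/N - 8m$ tails isomorphic to $(Y, p)$.
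\end{lm}
\begin{proof}
Since $\bar{M}_g$ is projective, the class $[X] \in H^*(\bar{M}_g, \mathbb{Q})$ is nonzero. Among the stable graphs for which the pullback of $[X]$ under the gluing map $\prod_v \bar{M}_{g_v, n_v} \to \bar{M}_g$ is nonzero, choose one with the most edges. Choose a nonzero K\"unneth component of the pullback, of multidegree $(k_v)$. Then $\sum k_v \leq 2m$.

If $k_v \leq 2g_v - 4 + n_v$ for some $v$, the theorem just quoted, applied to the factor indexed by $v$, would give such a graph with one more edge. So $k_v \geq 2g_v - 3 + n_v$ for all $v$. Let $A$ be the set of vertices with $k_v > 0$. For $v \in A$ we have $2g_v - 2 + n_v \leq 2k_v$ and $n_v \leq 4k_v$, and thus
\begin{equation} \label{active}
\sum_{v \in A} (2g_v - 2 + n_v) \leq 4m \quad \text{and} \quad \sum_{v \in A} n_v \leq 8m.
\end{equation}

Fix a pointed curve at each vertex outside $A$, and glue these curves along the edges that join such vertices. The result is a disjoint union of connected stable pointed curves $D_1, \ldots, D_q$, where $D_i$ has genus $\gamma_i$ and $l_i$ marked points. Attaching the $D_i$ defines a map
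\[\xi \colon \prod_{v \in A} \bar{M}_{g_v, n_v} \to \bar{M}_g,\]
and $\xi^*[X] \neq 0$ because our K\"unneth component has degree zero outside $A$. The spaces $\bar{M}_{\gamma_i, l_i}$ are connected, so replacing each $D_i$ by another point of $\bar{M}_{\gamma_i, l_i}$ changes $\xi$ by a homotopy. As $[X]$ restricts to zero on the complement of $X$, the image of $\xi$ meets $X$ for \emph{every} choice of the $D_i$.

Whenever $\gamma_i \geq 1$, choose $D_i$ to be a smooth curve of positive genus, carrying the marked points, with $\lfloor (\gamma_i - 1)/N \rfloor$ copies of $(Y, p)$ attached. It remains to count these copies. By \eqref{active} we have $\sum l_i \leq 8m$. We also have $q \leq 8m$, since either all $l_i \geq 1$, or $A$ is empty and $q = 1$. The identity
\[2g - 2 = \sum_{v \in A} (2g_v - 2 + n_v) + \sum_i (2\gamma_i - 2 + l_i)\]
then gives $\sum (\gamma_i - 1) \geq g - 1 - 6m$. The number of tails is therefore at least
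\[\frac{g - 1 - 6m - 8m(N - 1)}{N} \geq \frac{g}{N} - 8m. \qedhere\]
\end{proof}

Next we choose the tail. Fix $j \geq 2$, and put $N = j^2$. Let $(Y, p)$ be a smooth pointed curve of genus $N$. For $\theta \in \Pic^{N-1}(Y)$, write $\theta' = K_Y \otimes \theta^{-1}$. Call $\theta$ \emph{good} if $H^0(\theta) = 0$ (equivalently $H^0(\theta') = 0$), and the multiplication map
\begin{equation} \label{mult}
H^0(\theta(jp)) \otimes H^0(\theta'(jp)) \to H^0(K_Y(2jp))
\end{equation}
is injective. A line bundle of any degree is \emph{good} if it becomes so after twisting by the appropriate multiple of $p$.

\begin{lm} \label{good}
For suitable $(Y, p)$, a general line bundle on $Y$ is good.
\end{lm}
\begin{proof}
Take $Y$ general. As $N = j^2$, the Brill--Noether existence theorem and Gieseker's theorem provide $\theta_0 \in \Pic^{N-1}(Y)$ with $h^0(\theta_0) = h^0(\theta_0') = j$ and injective Petri map. For general $p$, the bundles $\theta_0(-jp)$ and $\theta_0'(-jp)$ have no sections. Then $\theta_0(jp)$ and $\theta_0'(jp)$ are nonspecial with $h^0 = j$, so their sections are those of $\theta_0$ and $\theta_0'$. Hence \eqref{mult} is injective for $\theta_0$.

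The condition that $\theta(jp)$ and $\theta'(jp)$ be nonspecial and \eqref{mult} be injective is open, so it holds for general $\theta$. So does $H^0(\theta) = 0$.
\end{proof}

\begin{lm} \label{weight}
Let $\theta$ be good. Let $V$ and $W$ be $j$-dimensional spaces of algebraic sections of $\theta$ and $\theta'$ over $Y \smallsetminus \{p\}$, such that multiplication is not injective on $V \otimes W$. Then the Wronskians of $V$ and $W$ have together at least $2N^2 + 1$ zeros on $Y \smallsetminus \{p\}$, counted with multiplicity.
\end{lm}
\begin{proof}
Since $H^0(\theta) = 0$, the space $V$ has a basis with pole orders $1 \leq k_1 < \cdots < k_j$ at $p$. Its Wronskian is a rational section of $\theta^{j} \otimes K_Y^{\binom{j}{2}}$, a bundle of degree $j^2(N - 1)$, and has a pole of order exactly $\sum k_i + \binom{j}{2}$ at $p$. Its number of zeros is thus
\[j^2(N - 1) + \sum k_i + \binom{j}{2} \geq j^2 N = N^2.\]
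Equality forces $k_i = i$ for all $i$, so that $V \subseteq H^0(\theta(jp))$. The same applies to $W$. Equality cannot hold for both, since \eqref{mult} is injective.
\end{proof}

\begin{prop} \label{petri}
Let $j \geq 2$, and let $Z \subset \PP$ be irreducible and locally closed. Suppose that at every point of $Z$ the Petri map kills a nonzero tensor of rank at most $j$. Then
\[\codim Z > \frac{g}{19 j^6}.\]
\end{prop}
\begin{proof}
The existence of a tensor of given rank in $\ker \mu$ is a constructible condition, and rank $1$ never occurs. After shrinking $Z$ and possibly decreasing $j$, we may assume that $\ker \mu$ contains a tensor of rank exactly $j \geq 2$ at every point. Put $m = \codim Z$. By Gieseker's theorem, $m \geq 1$. The image of $Z$ in $M_g$ has codimension at most $m$, and every component of a fiber of $Z \to M_g$ has dimension at least $g - m$.

\paragraph{Degenerating the curve.}
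Let $N = j^2$, and take $(Y, p)$ as in Lemma~\ref{good}. Apply Lemma~\ref{tails} to the closure of the image of $Z$. We obtain a family of stable curves $\mathcal{C} \to T$ over a smooth pointed curve $(T, 0)$, whose generic fiber lies in the image of $Z$, and whose special fiber has tails $Y_1, \ldots, Y_s$ isomorphic to $(Y,p)$, with $s \geq g/N - 8m$.

After a finite base change, the generic fiber carries a line bundle $L_1$ belonging to $Z$. Replace $\mathcal{C}$ by its minimal resolution, and extend $L_1$ over it. The special fiber is still nodal, and the $Y_i$ are still tails.

\paragraph{Choosing the line bundle.}
Let $J \to T$ be the translate by $L_1$ of the relative generalized Jacobian. It is smooth of relative dimension $g$. The points of $Z$ form a locally closed subset of its generic fiber. Take a component of this subset through $L_1$, and let $\mathcal{Z}$ be its closure in $J$. Then $\mathcal{Z}$ is flat over $T$ and meets the special fiber $J_0$, since $L_1$ extends. So any component $\mathcal{Z}_0$ of its special fiber has codimension at most $m$ in $J_0$.

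Up to translation, restriction to the tails is a surjective homomorphism $J_0 \to \prod_i \Pic^0(Y_i)$, and is therefore flat. By Lemma~\ref{good}, the bundles on $Y_i$ that are not good lie in a proper closed subset. The preimages of any $k$ of these $s$ subsets intersect in codimension at least $k$, so $\mathcal{Z}_0$ is contained in at most $m$ of them. A general point of $\mathcal{Z}_0$ is thus good on at least $g/N - 9m$ tails.

Take a curve in $\mathcal{Z}$ through this point that dominates $T$ and has generic point in $Z$. After a further finite base change and completion, we have a family of nodal curves over $R = \mathbb{C}[[t]]$ and a line bundle $\mathcal{L}$ on it, such that:
\begin{itemize}
\item $\mathcal{L}$ is good on at least $g/N - 9m$ tails of the special fiber;
\item on the generic fiber $(C, L)$, there are $j$-dimensional subspaces $V \subseteq H^0(L)$ and $W \subseteq H^0(K_C \otimes L^{-1})$ for which $\mu$ is not injective on $V \otimes W$.
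\end{itemize}

\paragraph{Counting ramification points.}
Let $Y_i$ be a tail on which $\mathcal{L}$ is good. The total space is regular along $Y_i \smallsetminus \{p\}$, and $t$ is a uniformizer at the generic point of $Y_i$. The elements of $V$ that are regular at that generic point, as sections of $\mathcal{L}$, form an $R$-lattice $V_R \subset V$. Its reduction $V_R / tV_R$ is a $j$-dimensional space of sections of $\mathcal{L}$ over $Y_i \smallsetminus \{p\}$. Define $W_R$ likewise, using $\omega \otimes \mathcal{L}^{-1}$, where $\omega$ is the relative dualizing sheaf.

A nonzero element of $\ker \mu \cap (V \otimes W)$ can be scaled to lie in $V_R \otimes_R W_R$ and be nonzero modulo $t$. So Lemma~\ref{weight} applies to the two reductions. Their Wronskians are the restrictions of the Wronskians of bases of $V_R$ and $W_R$. Consequently, at least $2N^2 + 1$ of the zeros of the Wronskians of $V$ and $W$ on $C$ specialize to $Y_i \smallsetminus \{p\}$.

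On $C$, these two Wronskians have total degree $j(2g - 2) + j(j - 1)(2g - 2) = 2N(g - 1)$. Summing over the good tails gives
\[\left(\frac{g}{N} - 9m\right)(2N^2 + 1) < 2Ng.\]
Since $N \geq 4$, it follows that $g < 9mN(2N^2 + 1) \leq 19mN^3 = 19mj^6$.
\end{proof}

\section{Proof of Theorem~\ref{linear}}

Here $a = \alpha \geq 3$ and $h = r + 1$. By Lemma~\ref{descent}, it is enough to prove \eqref{star} for all $c \geq 1$, and to show that $\hh^\circ_{d,g,r}$ has at most one irreducible component.

We use the local description of Brill--Noether loci from Chapter~IV of \cite{acgh}. Near a point $(C, L) \in Z_b$, the locus $Z_b$ is defined by $h^0(L) \cdot b$ equations, whose differentials along $\Pic^d(C)$ span the image of the Petri map. In particular, every component of $Z_b$ through $(C, L)$ has codimension at least $\operatorname{rank} \mu$ and at most $h^0(L) \cdot b$.

\begin{proof}[Proof of \eqref{star}.]
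By Lemma~\ref{large-c}, we may assume $1 \leq c \leq (\alpha - 2)(r - 2)$. Suppose a component $Z$ of $Z_{\alpha + c}$ violates \eqref{star}. Then
\[\codim Z \leq (r + 1)\alpha + 4c \leq 5(r + 1)\alpha \leq \frac{g}{19 j^6}.\]
By Proposition~\ref{petri}, there is a point $(C, L) \in Z$ at which $\ker \mu$ contains no nonzero tensor of rank at most $j$.

If $j = r + 2$, restrict $\mu$ to $V \otimes H^0(K_C \otimes L^{-1})$ with $\dim V = j$. This restriction is injective, so $\operatorname{rank} \mu \geq (r + 2)(\alpha + c)$. If instead $j = \alpha + 1$, restricting to $H^0(L) \otimes W$ with $\dim W = j$ gives $\operatorname{rank} \mu \geq (r + 1 + c)(\alpha + 1)$. Since $r \geq 3$ and $\alpha \geq 3$, both bounds exceed $(r + 1)\alpha + 4c$. This contradicts $\codim Z \geq \operatorname{rank} \mu$.
\end{proof}

\begin{proof}[Proof of irreducibility.]
Every component $Z$ of $Z_\alpha$ has codimension at most $(r + 1)\alpha \leq g / (19j^6)$. On $Z_\alpha$, every tensor in the source of $\mu$ has rank less than $j$. So by Proposition~\ref{petri}, the Petri map is injective at some point of $Z$. At that point $Z_\alpha \to M_g$ is smooth, and hence $Z$ dominates $M_g$.

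Since $\rho > 0$, the variety $W^r_d(C)$ is irreducible for general $C$, by the theorems of Gieseker \cite{gie} and Fulton--Lazarsfeld \cite{fl}. The fiber of $Z_\alpha$ over $C$ is open in $W^r_d(C)$. Thus $Z_\alpha$ has at most one dominant component, and so at most one component. Finally, $\hh^\circ_{d,g,r} \to Z_\alpha$ is smooth with irreducible fibers, given by the choice of a basis of $H^0(L)$ up to scaling.
\end{proof}

\section{Proof of Theorem~\ref{three}}

Since $r \geq 3$, the hypothesis $2g \geq 5r + 2$ implies $g \geq 2r + 3$. By Theorem~\ref{bfk} and Lemma~\ref{descent}, it remains to prove \eqref{star}.

The residual bundle $M = K_C \otimes L^{-1}$ has degree $e = g - r + 1$. In terms of $e$, our hypothesis reads
\begin{equation} \label{eg}
3g \leq 5e - 7.
\end{equation}
Since $e \leq g - 2$, it forces $e \geq 7$. Put $\sigma(k) = 3k + g - 9$. Then $4g - 3 - 3(r + 1) = \sigma(e)$, so we must show that
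\begin{equation} \label{goal}
\dim Z + 4c < \sigma(e)
\end{equation}
for every irreducible locally closed $Z \subseteq Z_{3 + c}$ with $c \geq 1$.

We use two facts about the Severi variety of integral plane curves of degree $k$ and geometric genus $\gamma$. When nonempty, it is irreducible of dimension $3k + \gamma - 1$ \cite{harris}. Moreover, if $k \geq 5$ and $\gamma \geq k - 2$, its image in $M_\gamma$ has dimension $\min(3\gamma - 3,\, 3k + \gamma - 9)$, by Theorem~4.2 of \cite{sernesi}.

Let $B$ be the base divisor of $|M|$. Let $\Gamma$ be the normalization of the image of $C$ under $|M(-B)|$, and $\pi \colon C \to \Gamma$ the induced map. Then $M = \pi^* A \otimes \oo_C(B)$, where $A$ is basepoint-free, has $h^0(A) = 3 + c$, and maps $\Gamma$ birationally onto its image. Write
\[n = \deg \pi, \quad k = \deg A, \quad \gamma = \operatorname{genus}(\Gamma), \quad \beta = \deg B = e - nk.\]
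Shrinking $Z$, we may assume that these numbers are constant.

\begin{proof}[Proof of \eqref{goal} when $n \geq 2$.]
A general triple of sections of $A$, up to scaling, depends on $3c + 8$ parameters and gives a birational plane model of $\Gamma$. The plane model, the branch divisor of $\pi$, and $B$ determine $(C, L)$ and the triple up to finitely many choices. Therefore
\[\dim Z + 3c + 8 \leq (3k + \gamma - 1) + \big(2g - 2 - n(2\gamma - 2)\big) + \beta,\]
which rearranges to
\[\sigma(e) - 4c - \dim Z \geq \Delta := 2e - g + (n - 3)k + (2n - 1)\gamma - 2n + 2 - c.\]
We show $\Delta > 0$. Note that $c \leq k - 2$, and that $2e - g - 4 \geq (e - 5)/3 > 0$ by \eqref{eg}.

\paragraph{\boldmath If $n \geq 4$:} We have $\Delta \geq 2e - g - 4 + (n - 4)(k - 2) > 0$.

\paragraph{\boldmath If $n = 3$:} Since $k \leq e/3$, we have $\Delta \geq 2e - g - 2 - k \geq 5e/3 - g - 2 > 0$ by \eqref{eg}.

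\paragraph{\boldmath If $n = 2$:} By Riemann--Roch, very ampleness of $L$ means that $h^0(M(D)) = h^0(M)$ for every effective divisor $D$ of degree $2$. If $A$ were nonspecial, a fiber of $\pi$ would violate this. So $A$ is special, whence $k \leq 2\gamma - 2$ and $3 + c \leq \gamma$. This gives $\Delta \geq 2e - g + 3 > 0$.
\end{proof}

\begin{proof}[Proof of \eqref{goal} when $n = 1$.]
Let $Z'$ be the family of pairs $(C, A)$. Since $\dim Z \leq \dim Z' + \beta$ and $\sigma(e) = \sigma(k) + 3\beta$, it suffices to show $\dim Z' + 4c < \sigma(k)$. Put
\[u = h^1(A) = g - k + 2 + c,\]
and note that $u \geq h^0(L) \geq 5$.

If $Z'$ dominates $M_g$, the Brill--Noether theorem \cite{gh} gives
\[\dim Z' \leq 4g - 3 - (3 + c)u = \sigma(k) - c(u + 3) < \sigma(k) - 4c.\]

Suppose then that $Z'$ does not dominate $M_g$. Let $D$ be a general effective divisor of degree $c$ on $C$. By the trisecant lemma, $|A(-D)|$ is a basepoint-free net that maps $C$ birationally to a plane curve of degree $k - c$. Since $h^1(A(-D)) = h^1(A) > 0$, the divisor $D$ is contained in the base divisor of $K_C \otimes A(-D)^{-1}$. So $A(-D)$ determines $D$ up to finitely many choices. The pairs $(C, A(-D))$ therefore form a family of dimension $\dim Z' + c$.

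If $\dim Z' + 4c \geq \sigma(k)$, this dimension is at least $\sigma(k - c)$. The corresponding plane curves are then dense in their Severi variety, and $\dim Z' + c = \sigma(k - c)$. The image of that Severi variety in $M_g$ has the same closure as the image of $Z'$. Its dimension is thus less than both $3g - 3$ and $\sigma(k - c)$. This contradicts Sernesi's theorem, which applies because $g \geq 9$ and $g - (k - c) + 2 = u > 0$.
\end{proof}

\section{Proof of Theorem~\ref{sharp}}

Here the residual bundle $M = K_C \otimes \oo_C(-1)$ has degree $3\alpha$, and $h^0(M) \geq \alpha$ throughout $\hh = \hh_{g + r - \alpha,\, g,\, r}$. Let $\mathcal{E} \subseteq \hh$ be the constructible set of curves for which $M \simeq \pi^* A$, where $\pi \colon C \to E$ is a triple cover of a curve of genus $1$ and $\deg A = \alpha$. Such covers are a known source of irreducible components (see \cite{keem3}). We show that, in our range, $\mathcal{E}$ is a nonempty proper subset that is both open and closed.

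\begin{lm} \label{triple}
Let $\pi \colon C \to \Gamma$ be a triple cover, where $C$ has genus $g$ and $\Gamma$ has genus $\gamma \leq 1$. Let $A$ be an effective divisor of degree $\alpha$ on $\Gamma$. Then every rational function of degree at most $3\alpha + 2$ on $C$ is pulled back from $\Gamma$. Moreover, $h^0(\pi^* A) = \alpha + 1 - \gamma$, and $K_C(-\pi^* A)$ is very ample.
\end{lm}
\begin{proof}
Since $3$ is prime, a function that is not pulled back generates $\mathbb{C}(C)$ over $\mathbb{C}(\Gamma)$. If its degree were at most $3\alpha + 2$, the Castelnuovo--Severi inequality would give
\[g \leq 3\gamma + 2(3\alpha + 1) \leq 6\alpha + 5 \leq \binom{3\alpha - 1}{2},\]
contrary to our hypothesis.

An effective divisor $D$ of degree at most $2$ contains no fiber of $\pi$. The first assertion therefore gives $h^0(\pi^* A + D) = h^0(A) = \alpha + 1 - \gamma$. The remaining assertions follow by Riemann--Roch.
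\end{proof}

\begin{proof}[Proof that $\emptyset \neq \mathcal{E} \neq \hh$.]
Triple covers of genus $g$ exist for both $\gamma = 0$ and $\gamma = 1$. By Lemma~\ref{triple}, the bundle $K_C(-\pi^* A)$ is very ample, of degree $g + r - \alpha$, with $r + 2 - \gamma$ independent sections. For $\gamma = 1$ this gives a point of $\mathcal{E}$. For $\gamma = 0$, a general projection gives a trigonal curve in $\hh$. This curve is not in $\mathcal{E}$: otherwise, by Lemma~\ref{triple}, its function of degree $3$ would come from a function of degree $1$ on a curve of genus $1$.
\end{proof}

\begin{proof}[Proof that $\mathcal{E}$ is closed.]
Consider a family in $\hh$ over a discrete valuation ring, with generic fiber in $\mathcal{E}$. After a finite extension, $E$, $\pi$, and $A$ are defined over the fraction field, and $E$ has a rational point. As a quotient of the Jacobian of the generic fiber, $E$ has good reduction. The family of curves is smooth, so $\pi$ extends by the N\'eron mapping property \cite{blr}, and it has degree $3$ on the special fiber. The bundle $A$ extends too. The bundles $M$ and $\pi^* A$ agree on the generic fiber, and hence on the special fiber, because the relative Picard scheme is separated.
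\end{proof}

\begin{proof}[Proof that $\mathcal{E}$ is open.]
Let $C_t$ be a family in $\hh$ over a smooth curve, with $[C_0] \in \mathcal{E}$. By Lemma~\ref{triple}, we have $h^0(M_0) = \alpha$, so $h^0(M_t) = \alpha$ for $t$ near $0$. The sections of $M_0$ therefore extend. They define maps $f_t \colon C_t \to \pp^{\alpha - 1}$ with $f_t^* \oo(1) = M_t$, where $f_0$ is a triple cover of an elliptic normal curve $E$.

For general $t$, let $n$ be the degree of $f_t$ onto its image $\Gamma_t$. An integral curve of degree $3\alpha$ has geometric genus at most $\binom{3\alpha - 1}{2}$, so $n \geq 2$. The cycle $n \Gamma_t$ specializes to $3E$, so $n$ divides $3$. Thus $n = 3$, and $\Gamma_t$ is a nondegenerate curve of degree $\alpha$ in $\pp^{\alpha - 1}$. By Clifford's theorem and Riemann--Roch, its normalization has genus at most $1$. Genus $0$ would give $h^0(M_t) \geq \alpha + 1$. Hence the genus is $1$, and $[C_t] \in \mathcal{E}$. Since $\mathcal{E}$ is constructible, it is open.
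\end{proof}

Therefore $\hh$ is disconnected. For $\alpha = 3$, the hypothesis is $g = r + 8 > 28$, and $d = 2r + 5$, which gives the last assertion of Theorem~\ref{sharp}.

\end{document}
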